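\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\slope}{\operatorname{sl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}

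\begin{document}

\title[Harder--Narasimhan filtrations of tensors]{The Kempf filtration and the Harder--Narasimhan filtration for tensors of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tensor, or decorated sheaf, is a torsion-free sheaf with a multilinear form. If it is unstable, Kempf's theorem gives it a filtration for each large value of the twist $m$ used to construct the moduli space. Zamora proved that in rank two this filtration is eventually independent of $m$, and left the general case open. We prove it in every rank, on any smooth complex projective variety, uniformly in bounded families. We characterise the resulting Harder--Narasimhan filtration by the semistability of its graded object, show that it defines a schematic stratification in families, and compute two examples.
\end{abstract}

\maketitle

\section{Introduction}

Many moduli problems concern a sheaf equipped with a multilinear map. Framed modules, conic bundles, and orthogonal and symplectic sheaves are examples. G\'omez and Sols call such objects \emph{tensors}. They defined semistability for tensors with respect to a polynomial parameter $\delta$ and constructed projective moduli spaces \cite{GS}; see also Schmitt's work on decorated bundles \cite{Schmitt}.

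An unstable sheaf has a Harder--Narasimhan filtration, built by repeatedly dividing by a maximal destabilizing subsheaf. This construction is not available for tensors. There is no evident quotient tensor, and an unstable tensor need not have any destabilizing subsheaf (Example \ref{ex:conic}).

G\'omez, Sols and Zamora proposed to use Geometric Invariant Theory instead \cite{GSZ}. For each large $m$, an unstable object $E$ defines an unstable point for the action of $\SL(H^0(E(m)))$. By Kempf's theorem \cite{Kempf} this point has a worst 1-parameter subgroup (1-PS), which determines the \emph{Kempf filtration} of $H^0(E(m))$. If the subsheaves it generates are eventually independent of $m$, they form a canonical filtration of $E$. For sheaves this recovers the classical filtration \cite{GSZ, HK}.

Zamora proved independence of $m$ for tensors of rank two \cite{Zamora}. He notes there that no Harder--Narasimhan filtration is known for general tensors, and he discusses the obstacle in rank three in \cite[\S2.5]{Thesis}. For a fixed flag, the Hilbert--Mumford function of a tensor is only piecewise linear in the weights, so there is no single polygon whose convex envelope gives the optimum.

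There are results in several neighbouring settings. Pustetto treats variants of semistability that can be tested on subsheaves \cite{Pustetto}, and Bruasse and Teleman study optimal destabilizers in gauge theory \cite{BT}. Halpern-Leistner's theory of $\Theta$-stratifications gives canonical filtrations for pairs and $\Lambda$-modules \cite{HHJ}, for principal $\rho$-sheaves \cite{GHZ}, and for gauged maps from curves \cite{HH}. To our knowledge, the stabilization of the Kempf filtration of a general tensor has remained open in every rank above two. We prove it here.

Let $(X,\cO_X(1))$ be a smooth polarised complex projective variety of dimension $n\geq1$. Fix an integer $s\geq1$, the Hilbert polynomial $P$ of a sheaf of rank $r>0$, and a polynomial $\delta\in\QQ[t]$ of degree less than $n$ with positive leading coefficient. Put
\[
p=\frac{P-s\delta}{r}.
\]
We order the field $\KK=\QQ(t)$ by writing $a\prec b$ if $a(m)<b(m)$ for $m\gg0$. A \emph{tensor} is a torsion-free sheaf $E$ with Hilbert polynomial $P$, together with a nonzero map $\varphi:E^{\otimes s}\to M$ to a locally free sheaf.

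\begin{maintheorem*}[Stabilization of the Kempf filtration]
Let $\cE$ be a bounded family of torsion-free sheaves with Hilbert polynomial $P$. There is an integer $m_0$, depending only on $\cE$, $s$ and $\delta$, with the following property. For every tensor $(E,\varphi)$ with $E\in\cE$ there are saturated subsheaves
\[
0=E_0\subsetneq E_1\subsetneq\cdots\subsetneq E_\ell=E
\]
and elements $x_1\prec\cdots\prec x_\ell$ of $\KK$ such that, for all $m\geq m_0$, the Kempf filtration is
\[
0\subsetneq H^0(E_1(m))\subsetneq\cdots\subsetneq H^0(E_\ell(m)),
\]
with weights $x_i(m)-1$, and $H^0(E_i(m))$ generates $E_i(m)$. If $E_i/E_{i-1}$ has rank $r^i$ and Hilbert polynomial $P^i$, then
\begin{equation}\label{eq:weights}
x_i=\frac{r^ip+\epsilon^i\delta}{P^i},
\qquad\text{where } \epsilon^i\in\KK,\quad \epsilon^i\succeq0,\quad \sum_i\epsilon^i=s.
\end{equation}
We have $\ell=1$ if and only if $(E,\varphi)$ is $\delta$-semistable.
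\end{maintheorem*}

Here a semistable point is assigned the trivial filtration with weight zero. The element $\epsilon^i$ measures the share of the decoration carried by $E_i/E_{i-1}$. It need be neither an integer nor a constant.

We also show that this filtration has the expected properties of a Harder--Narasimhan filtration. It is the only weighted filtration whose graded tensor is semistable with respect to its weights (Theorem \ref{thm:HN}), a characterisation that does not involve $m$. In a family, each type occupies a locally closed subscheme with a universal property, and instability is upper semicontinuous (Theorem \ref{thm:families}). These are the analogues of the theorems of Shatz and Nitsure for sheaves \cite{Shatz, Nitsure}.

The proof does not select one linear piece of the Hilbert--Mumford function. The Karush--Kuhn--Tucker (KKT) conditions supply an average of the pieces, and the nonnegativity of this average is enough to bound the subsheaves that occur. Boundedness is then deduced from the Le Potier--Simpson estimate, as in \cite{GSZ}. We solve the finitely many remaining quadratic problems face by face with Cramer's rule, a technique that Jackson and Swinarski apply to Chow points of monomial curves \cite{JS}.

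\subsection{Outline of the paper}
Section \ref{sec:problem} expresses the worst 1-PS as the maximiser of a concave function. Section \ref{sec:KKT} derives the KKT conditions and the boundedness statement, and Section \ref{sec:stab} proves that the filtration stabilizes. Section \ref{sec:HN} gives the intrinsic characterisation and completes the proof of the Main Theorem. Section \ref{sec:families} treats families, and Section \ref{sec:examples} contains the examples.

\section{The worst 1-PS of a tensor as a convex optimisation problem}\label{sec:problem}

We follow the sign conventions of \cite{GS, Zamora}. Weights increase along a filtration, and a positive Hilbert--Mumford weight destabilizes.

\subsection{Weighted flags}
A \emph{weighted flag} $x$ in a finite-dimensional vector space $U$ is a chain $0=U_0\subsetneq\cdots\subsetneq U_\ell=U$ with weights $x_1<\cdots<x_\ell$ in an ordered field. If a chain repeats a subspace, we discard the later copies.

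A basis is \emph{adapted} to $x$ if each $U_i$ is spanned by part of it. A basis vector $e\in U_i\setminus U_{i-1}$ then has weight $x(e)=x_i$. Conversely, any assignment of weights to a basis defines a weighted flag. Any two flags have a common adapted basis.

For a multi-index $I=(i_1,\ldots,i_k)$, write
\[
x_I=x_{i_1}+\cdots+x_{i_k},\qquad U_I=U_{i_1}\otimes\cdots\otimes U_{i_k}.
\]

\begin{definition}
Let $\psi$ be a nonzero linear map on $U^{\otimes k}$. Its \emph{support} with respect to the flag is the set of $I$ with $\psi|_{U_I}\neq0$. We write $\mu(\psi,x)$ for the minimum of $x_I$ over the support.
\end{definition}

In an adapted basis,
\begin{equation}\label{eq:basis}
\mu(\psi,x)=\min\{x(e_1)+\cdots+x(e_k)\mid \psi(e_1\otimes\cdots\otimes e_k)\neq0\},
\end{equation}
where $e_1,\ldots,e_k$ run over the basis. Hence $\mu(\psi,x)$ is a concave function of the weights assigned to a fixed basis.

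\subsection{Tensors and semistability}
The tensors of \cite{GS} are maps $(E^{\otimes s})^{\oplus c}\to(\det E)^{\otimes b}\otimes D$ with $D$ locally free. They are covered by our definition with $M=(\det E)^{\otimes b}\otimes D^{\oplus c}$.

A \emph{weighted filtration} $y$ of $E$ is a chain of coherent subsheaves $0=F_0\subsetneq\cdots\subsetneq F_k=E$ with weights $y_1\prec\cdots\prec y_k$ in $\KK$. We write $F^j=F_j/F_{j-1}$. It induces a weighted flag in the generic fibre of $E$, and this defines $\mu(\varphi,y)$. Since $M$ is locally free, $\varphi$ vanishes on $F_J$ if and only if it does so generically. Put
\[
\mu_\delta(\varphi,y)=p\sum_j y_j\rk F^j+\delta\,\mu(\varphi,y).
\]

\begin{definition}\label{def:ss}
The tensor $(E,\varphi)$ is \emph{$\delta$-semistable} if
\begin{equation}\label{eq:ss}
\mu_\delta(\varphi,y)\preceq\sum_j y_jP_{F^j}
\end{equation}
for every weighted filtration with weights in $\QQ$.
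\end{definition}

This agrees with \cite[Definition 1.3]{GS}. Indeed, adding a constant to all the weights changes both sides equally, so we may assume $\sum y_j\rk F^j=0$. With $n_j=(y_{j+1}-y_j)/r$, the inequality then reads
\[
\sum_{j<k} n_j\bigl(rP_{F_j}-(\rk F_j)P\bigr)+\delta\,\mu(\varphi,y)\preceq0.
\]

\begin{lemma}\label{lem:Kweights}
If $(E,\varphi)$ is $\delta$-semistable, then \eqref{eq:ss} also holds for weights in $\KK$.
\end{lemma}
\begin{proof}
Fix the subsheaves. The real cone $y_1\leq\cdots\leq y_k$ is a finite union of rational polyhedral cones on which $\mu(\varphi,y)$ is linear. Choose finitely many rational generators for each. A generator with equal coordinates corresponds to a coarser filtration, so \eqref{eq:ss} holds for every generator. For $m\gg0$ these finitely many inequalities hold at $t=m$. By linearity, the inequality at $t=m$ then holds for all real weights. Apply this to the weights $y_j(m)$.
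\end{proof}

\subsection{The Gieseker point}
Suppose that $E$ is $m$-regular and that $p(m)$ and $\delta(m)$ are positive. Let $V=H^0(E(m))$. We have nonzero maps
\[
Q:{\textstyle\bigwedge^r}V\to A=H^0((\det E)(rm)),\qquad
\Phi:V^{\otimes s}\to B=H^0(M(sm)).
\]
They define the \emph{Gieseker point} of the tensor in
\[
Y=\PP(\Hom({\textstyle\bigwedge^r}V,A))\times\PP(\Hom(V^{\otimes s},B)).
\]
As in \cite[\S2]{Zamora}, the action of $\SL(V)$ is linearised on $\cO(a_1,a_2)$ with $a_2/a_1=\delta(m)/p(m)$.

For any point $(Q,\Phi)\in Y$ and any real weighted flag $x$ in $V$, put $d^i=\dim V_i/V_{i-1}$ and
\[
\mu_m(x)=p(m)\,\mu(Q,x)+\delta(m)\,\mu(\Phi,x),\qquad \|x\|^2=\sum_id^ix_i^2.
\]
A 1-PS of $\SL(V)$ gives a \emph{traceless} flag, meaning that $\sum d^ix_i=0$. Up to a positive constant, $\mu_m$ is its Hilbert--Mumford weight. For an unstable point, Kempf's theorem \cite[Theorem 2.2]{Kempf} says that $\mu_m(x)/\|x\|$ attains its maximum on a unique ray of traceless rational flags. This is the Kempf filtration.

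\subsection{The optimisation problem}
It is convenient to drop the trace condition and to maximise
\[
f_m(x)=2\mu_m(x)-\|x\|^2
\]
over all real weighted flags in $V$.

\begin{proposition}\label{prop:problem}
For every point of $Y$, the function $f_m$ has a unique maximiser $x$. Subtracting $1$ from its weights gives the Kempf filtration if the point is unstable, and the trivial flag of weight zero if the point is semistable.
\end{proposition}
\begin{proof}
For a fixed flag, $f_m$ is continuous on the closed cone $x_1\leq\cdots\leq x_\ell$, whose boundary corresponds to coarser flags, and it tends to $-\infty$ at infinity. This function depends only on the $d^i$ and on the supports of $Q$ and $\Phi$. There are finitely many possibilities for these, so a maximiser exists.

Two maximisers have a common adapted basis. By \eqref{eq:basis}, $f_m$ is strictly concave in the weights of that basis, so they coincide.

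Write $x=\gamma+c$, with $\gamma$ traceless and $c$ constant. Since $rp+s\delta=P$,
\[
f_m(x)=2\mu_m(\gamma)-\|\gamma\|^2+P(m)(2c-c^2).
\]
Thus $c=1$ at the maximum. If $\mu_m(\gamma)\leq0$ for all traceless $\gamma$, the best choice is $\gamma=0$. If $\mu_m(\gamma)>0$, the maximum of the first two terms over the positive multiples of $\gamma$ is $(\mu_m(\gamma)/\|\gamma\|)^2$. Rational weights are dense, so the best ray is Kempf's.
\end{proof}

We call this maximiser the \emph{optimal flag}.

\section{The KKT conditions and their consequences}\label{sec:KKT}

From now on $(Q,\Phi)$ is the Gieseker point of $(E,\varphi)$. Given a flag $V_\bullet$, let $E_i\subseteq E$ be the saturation of the subsheaf generated by $V_i\otimes\cO_X(-m)$. Put $r_i=\rk E_i$ and $r^i=r_i-r_{i-1}$.

Among $r$ generically independent sections, at most $r_i$ lie in $V_i$, and equality can be achieved for all $i$ at once. Hence $\mu(Q,x)=\sum r^ix_i$. Also, $\Phi|_{V_I}\neq0$ if and only if $\varphi|_{E_I}\neq0$. Writing $\cS$ for this common support, we obtain
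\begin{equation}\label{eq:fm}
f_m(x)=2p(m)\sum_ir^ix_i+2\delta(m)\min_{I\in\cS}x_I-\sum_id^ix_i^2.
\end{equation}

\subsection{The structure of the optimal flag}
Call $I\in\cS$ \emph{active} if it achieves the minimum in \eqref{eq:fm}. Let $\nu^i(I)$ be the number of entries of $I$ equal to $i$.

\begin{lemma}\label{lem:KKT}
For the optimal flag there are real numbers $\theta_I\geq0$, indexed by the active multi-indices and with sum $1$, such that
\begin{equation}\label{eq:KKT}
d^ix_i=r^ip(m)+\epsilon^i\delta(m),\qquad\text{where }\epsilon^i=\sum_I\theta_I\nu^i(I).
\end{equation}
In particular, $\epsilon^i\geq0$ and $\sum_i\epsilon^i=s$.
\end{lemma}
\begin{proof}
Keep the subspaces fixed. The optimal weights lie in the open cone $x_1<\cdots<x_\ell$. Together with $z=\min_{I\in\cS} x_I$, they give a local maximum of
\[
2p(m)\sum r^ix_i+2\delta(m)z-\sum d^ix_i^2
\]
subject to $z\leq x_I$ for $I\in\cS$. The constraints are linear, so the KKT conditions hold: there are nonnegative Lagrange multipliers, which vanish for inactive constraints. Write them as $2\delta(m)\theta_I$. Stationarity in $z$ gives $\sum\theta_I=1$, and stationarity in $x_i$ gives \eqref{eq:KKT}.
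\end{proof}

\begin{proposition}\label{prop:structure}
The optimal flag has the following properties for $1\leq i\leq\ell$.
\begin{enumerate}
\item $r^i>0$ and $x_i>0$. In particular $\ell\leq r$.
\item $V_i=H^0(E_i(m))$.
\item $h^0(E_i(m))\geq r_i\,p(m)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Since $E$ is torsion-free and $V_1\neq0$, we have $r^1>0$. So $x_1>0$ by \eqref{eq:KKT}, and hence all the weights are positive. Suppose $r^i=0$ for some $i>1$. Then $E_i=E_{i-1}$. Replacing an entry $i$ by $i-1$ preserves membership in $\cS$ and lowers $x_I$, so no active multi-index contains $i$. Thus $\epsilon^i=0$, and \eqref{eq:KKT} gives $x_i=0$, a contradiction.

(2) The spaces $V_i'=H^0(E_i(m))$ contain the $V_i$, and they are distinct by (1). They determine the same saturated subsheaves, so with the same weights they give the same value of $\mu_m$. On the other hand,
\[
\|x\|^2=x_\ell^2P(m)-\sum_{i<\ell}(x_{i+1}^2-x_i^2)\dim V_i,
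\]
and $x_{i+1}^2>x_i^2$ by (1). If some $V_i'$ were larger than $V_i$, the new flag would have a larger value of $f_m$.

(3) Summing \eqref{eq:KKT} gives $\sum d^jx_j=P(m)=\sum d^j$. So the weights have mean $1$. They increase, so their mean over $V_i$ is at most $1$. Therefore
\[
\dim V_i\geq\sum_{j\leq i}d^jx_j\geq r_i\,p(m).\qedhere
\]
\end{proof}

\subsection{Boundedness}
Let $g=c_1(\cO_X(1))^n$. We write $\slope(F)=\deg F/\rk F$ for the slope of a torsion-free sheaf, and $\slope_{\max}$ and $\slope_{\min}$ for the extreme slopes in its slope Harder--Narasimhan filtration. Put $[a]_+=\max\{a,0\}$. We use three standard results, in the form recalled in \cite[\S2]{GS}.

\begin{theorem}\label{thm:standard}\leavevmode
\begin{enumerate}
\item {\rm(Le Potier, Simpson.)} There is a constant $b$ such that every torsion-free sheaf $F$ of rank $0<k\leq r$ satisfies
\[
h^0(F)\leq\frac{(k-1)[\slope_{\max}(F)+b]_+^n+[\slope_{\min}(F)+b]_+^n}{g^{n-1}n!}.
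\]
\item {\rm(Grothendieck.)} The torsion-free quotients of bounded degree of the members of a bounded family form a bounded family.
\item {\rm(Maruyama.)} The torsion-free sheaves with Hilbert polynomial $P$ and with $\slope_{\max}$ bounded above form a bounded family.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:bounded}
Let $\cE$ be as in the Main Theorem. There are a bounded family $\cF$ and an integer $m_1$, depending only on $\cE$, $s$ and $\delta$, such that all members of $\cE\cup\cF$ are $m_1$-regular and the following holds. For $m\geq m_1$ and any tensor with $E\in\cE$, the sheaves $E_i$ of the optimal flag belong to $\cF$.
\end{proposition}
\begin{proof}
Choose $\sigma$ with $\slope_{\max}(E)\leq\sigma$ for all $E\in\cE$. For a constant $C$ and $1\leq k\leq r$, consider the polynomial
\[
G_k(t)=\frac{(k-1)(gt+\sigma+b)^n+(gt-C+b)^n}{g^{n-1}n!}.
\]
It has the same leading term as $kp$, and its coefficient of $t^{n-1}$ tends to $-\infty$ as $C$ grows. Fix $C$ so that $G_k\prec kp$ for all $k$.

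Take $m$ so large that all members of $\cE$ are $m$-regular, that $p(m)$, $\delta(m)$, $gm+\sigma+b$ and $gm-C+b$ are positive, and that $G_k(m)<kp(m)$ for all $k$. If $F\subseteq E$ has rank $k$ and $\slope(F)\leq-C$, then Theorem \ref{thm:standard}(1) gives
\[
h^0(F(m))\leq G_k(m)<kp(m).
\]
So Proposition \ref{prop:structure}(3) forces $\slope(E_i)>-C$.

Let $\cF$ consist of the nonzero saturated subsheaves of members of $\cE$ with slope greater than $-C$. The corresponding quotients are bounded by Theorem \ref{thm:standard}(2), so $\cF$ is bounded. Choose $m_1$ large enough for all the conditions above and for the regularity of $\cF$.
\end{proof}

\section{Stabilization of the Kempf filtration}\label{sec:stab}

For a weighted filtration $y$ of $E$, define
\[
f(y)=2\mu_\delta(\varphi,y)-\sum_jy_j^2P_{F^j}\in\KK.
\]

\begin{theorem}\label{thm:stab}
There is an integer $m_0\geq m_1$, depending only on $\cE$, $s$ and $\delta$, such that every tensor with $E\in\cE$ has a weighted filtration $(E_\bullet,x)$ by saturated subsheaves in $\cF$ with the following property. For all $m\geq m_0$, the optimal flag is $H^0(E_\bullet(m))$ with weights $x_i(m)$.

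The weights satisfy \eqref{eq:weights}, and only finitely many sequences $(P^i,x_i)_i$ occur as the tensor varies.
\end{theorem}
\begin{proof}
Consider filtrations of members of $\cE$ by distinct saturated subsheaves in $\cF$. Define the \emph{shape} of such a filtration to be the sequence $P^1,\ldots,P^\ell$ together with the support $\cS$ of $\varphi$. The shape determines the ranks $r^i$. Since $\cF$ is bounded and $\ell\leq r$, there are finitely many shapes, even when $M$ and $\varphi$ vary. By regularity, $P^i(m)>0$ for $m\geq m_1$.

\emph{Step 1: finitely many candidate weights.}
Fix a shape, a nonempty subset $\cA\subseteq\cS$, and an element $I_0\in\cA$. The equations $x_I=x_{I_0}$ for $I\in\cA$ define a linear subspace $W_\cA$ over $\QQ$. On it consider the quadratic function
\begin{equation}\label{eq:quadratic}
2p\sum r^ix_i+2\delta\,x_{I_0}-\sum P^ix_i^2.
\end{equation}
In a rational basis of $W_\cA$, its critical points are the solutions of a linear system with coefficients in $\QQ[t]$. At $t=m\geq m_1$ the matrix of this system is definite. By Cramer's rule there is a vector $x^\cA\in\KK^\ell$ such that $x^\cA(m)$ is the unique critical point at $t=m$.

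Call a weighted filtration of $E$ a \emph{candidate} if its terms are saturated and lie in $\cF$, and its weights are $x^\cA$ for its shape and some $\cA$. Consider the elements $x_i^\cA$, the sums $x_I^\cA$, and the values of $f$ on candidates. Over all shapes and all $\cA$, they form a finite subset of $\KK$. Choose $m_0\geq m_1$ so that evaluation at any $m\geq m_0$ is strictly order-preserving on this subset.

For $m\geq m_0$, a candidate $(E_\bullet,x)$ gives a weighted flag $H^0(E_\bullet(m))$ with weights $x_i(m)$. By \eqref{eq:fm} and regularity, the value of $f_m$ on this flag is $f(x)(m)$.

\emph{Step 2: each optimal flag comes from a candidate.}
Let $m\geq m_0$. By Propositions \ref{prop:structure} and \ref{prop:bounded}, the optimal flag is $H^0(E_\bullet(m))$ for distinct saturated $E_i\in\cF$. Let $\cA$ be its set of active multi-indices. The optimal weights lie in $W_\cA$, and near them $f_m|_{W_\cA}$ agrees with \eqref{eq:quadratic} at $t=m$. They are therefore a critical point, and so equal $x^\cA(m)$. By the choice of $m_0$, the coordinates of $x^\cA$ are strictly increasing in $\KK$. Thus $(E_\bullet,x^\cA)$ is a candidate.

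\emph{Step 3: one candidate works for all $m$.}
Among the candidates for the given tensor, choose one on which $f$ is largest. This is possible because $f$ takes finitely many values on them. For $m\geq m_0$, Steps 1 and 2 show that its flag has a value of $f_m$ at least as large as that of the optimal flag. By the uniqueness in Proposition \ref{prop:problem}, it is the optimal flag.

Finally, set $\epsilon^i=(x_iP^i-r^ip)/\delta$. Lemma \ref{lem:KKT} shows that $\epsilon^i(m)\geq0$ and $\sum\epsilon^i(m)=s$ for all $m\geq m_0$. This proves \eqref{eq:weights}.
\end{proof}

\section{The Harder--Narasimhan filtration}\label{sec:HN}

In finite-dimensional GIT, a worst 1-PS is recognised by the semistability of its limit point for a shifted linearisation \cite{Kirwan, RR}. The introduction of \cite{GSZ} raises the possibility of using this fact in other moduli problems. We now prove the corresponding statement for tensors.

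\subsection{The graded tensor}
Let $(E_\bullet,x)$ be a weighted filtration by saturated subsheaves, and let $\kappa=\mu(\varphi,x)$. Suppose $x_I=\kappa$. Then $\varphi$ vanishes on $E_J$ whenever $J$ is obtained by lowering one entry of $I$. By right exactness of the tensor product, $\varphi$ induces a map
\[
E^{i_1}\otimes\cdots\otimes E^{i_s}\longrightarrow M.
\]
These maps, extended by zero on the other summands, define a tensor $\gr\varphi$ on $\gr E=\bigoplus E^i$. In an adapted basis of the generic fibre, $\gr\varphi$ is obtained from $\varphi$ by keeping just the coefficients of total weight $\kappa$.

A weighted filtration $(F_\bullet,y)$ of $\gr E$ is \emph{graded} if $F_j=\bigoplus_iF_{j}^{(i)}$ with $F_j^{(i)}\subseteq E^i$. We then write $P^{ij}$ for the Hilbert polynomial of $F_j^{(i)}/F_{j-1}^{(i)}$.

\begin{definition}\label{def:HN}
The graded tensor is \emph{$x$-semistable} if
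\begin{equation}\label{eq:xss}
\mu_\delta(\gr\varphi,y)\preceq\sum_{i,j}x_iy_jP^{ij}
\end{equation}
for every graded weighted filtration $y$. In that case we call $(E_\bullet,x)$ a \emph{Harder--Narasimhan filtration} of $(E,\varphi)$.
\end{definition}

This is condition \eqref{eq:ss}, with the Hilbert polynomial in the $i$th summand multiplied by $x_i$. It is a condition on all the quotients together, because $\gr\varphi$ can couple them.

\subsection{Existence and uniqueness}

\begin{lemma}\label{lem:compare}
Let $(E_\bullet,x)$ be a Harder--Narasimhan filtration, and let $(F_\bullet,y)$ be any weighted filtration of $E$. Let $P^{ij}$ be the Hilbert polynomial of
\[
(E_i\cap F_j)/(E_{i-1}\cap F_j+E_i\cap F_{j-1}).
\]
Then $f(x)=\mu_\delta(\varphi,x)=\sum_ix_i^2P^i$, and
\[
f(y)\preceq f(x)-\sum_{i,j}(x_i-y_j)^2P^{ij}.
\]
\end{lemma}
\begin{proof}
Apply \eqref{eq:xss} to the two filtrations of $\gr E$ that give $E^i$ the weight $x_i$ and the weight $-x_i$, respectively. Since $\gr\varphi$ is homogeneous of weight $\kappa$, the left sides are $\pm\mu_\delta(\varphi,x)$. Hence $\mu_\delta(\varphi,x)=\sum x_i^2P^i$, which gives the first assertion.

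Let $F_j^{(i)}$ be the image of $E_i\cap F_j$ in $E^i$. This defines a graded filtration $\bar y$ with the weights $y_j$ and with the polynomials $P^{ij}$ of the statement. We have
\[
\sum_jP^{ij}=P^i,\qquad\sum_iP^{ij}=P_{F^j}.
\]
Choose a basis of the generic fibre of $E$ adapted to both filtrations. The nonzero coefficients of $\gr\varphi$ are among those of $\varphi$, so \eqref{eq:basis} gives $\mu(\varphi,y)\preceq\mu(\gr\varphi,\bar y)$. The quotients of $y$ and $\bar y$ have the same ranks. By \eqref{eq:xss},
\[
f(y)\preceq\sum_{i,j}(2x_iy_j-y_j^2)P^{ij}
=\sum_ix_i^2P^i-\sum_{i,j}(x_i-y_j)^2P^{ij}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:HN}
Every tensor has exactly one Harder--Narasimhan filtration, namely the filtration of Theorem \ref{thm:stab}. It has length one if and only if the tensor is $\delta$-semistable.
\end{theorem}
\begin{proof}
\emph{Existence.} Let $(E_\bullet,x)$ be given by Theorem \ref{thm:stab}, and let $(F_\bullet,y)$ be a graded weighted filtration of $\gr E$. Let $E_{ij}\subseteq E_i$ be the preimage of $F_j^{(i)}$. In lexicographic order, the $E_{ij}$ form a chain refining $E_\bullet$.

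Take $m\geq m_0$ so large that all $E_{ij}$ are $m$-regular, and that evaluation at $m$ is defined and strictly order-preserving on the finitely many weights and $s$-fold sums of weights of $x$ and $y$. For a small real number $\eta>0$, give the step $H^0(E_{ij}(m))$ the weight $x_i(m)+\eta y_j(m)$. These weights increase along the chain, so they define a weighted flag $z_\eta$ in $V$, with
\[
\|z_\eta\|^2=\sum_{i,j}\bigl(x_i(m)+\eta y_j(m)\bigr)^2P^{ij}(m).
\]
Choose a basis of the generic fibre adapted to the $E_{ij}$. For small $\eta$, the minimum in \eqref{eq:basis} is attained among the coefficients of $x$-weight $\kappa$, which are the coefficients of $\gr\varphi$. Thus
\[
\mu(\Phi,z_\eta)=\kappa(m)+\eta\,\mu(\gr\varphi,y)(m).
\]
Substituting in \eqref{eq:fm} gives
\[
f_m(z_\eta)=f(x)(m)+2\eta\Bigl(\mu_\delta(\gr\varphi,y)-\sum_{i,j}x_iy_jP^{ij}\Bigr)(m)+O(\eta^2).
\]
Since $f(x)(m)$ is the maximum of $f_m$, the coefficient of $\eta$ is nonpositive. This holds for all large $m$, which proves \eqref{eq:xss}.

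\emph{Uniqueness.} Suppose $x$ and $y$ are both Harder--Narasimhan filtrations. Applying Lemma \ref{lem:compare} in both directions shows that $P^{ij}=0$ whenever $x_i\neq y_j$. So each vector in a common adapted basis of the generic fibre has the same weight for $x$ and for $y$. Saturated subsheaves are determined by their generic fibres, so $x=y$.

\emph{Length one.} If $\ell=1$, then $x_1=1$ by \eqref{eq:weights}, and \eqref{eq:xss} is \eqref{eq:ss}. Conversely, if the tensor is $\delta$-semistable, Lemma \ref{lem:Kweights} shows that the trivial filtration with weight $1$ satisfies Definition \ref{def:HN}.
\end{proof}

Theorems \ref{thm:stab} and \ref{thm:HN}, with Proposition \ref{prop:problem}, prove the Main Theorem.

\subsection{The instability of a tensor}
We call $\tau=(P^i,x_i)_i$ the \emph{type} of the tensor. By \eqref{eq:weights} we have $\sum x_iP^i=P$ and $x_i=1+O(t^{-1})$. Define the \emph{instability} to be
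\[
\Delta_\tau=\sum_i(x_i-1)^2P^i=f(x)-P.
\]
It is $O(t^{n-2})$, and it vanishes exactly for $\delta$-semistable tensors.

\begin{corollary}\label{cor:bounded}
For each $c\in\QQ_{>0}$, the sheaves underlying tensors of instability $\Delta\preceq ct^{n-2}$ form a bounded family. In particular, only finitely many types of tensors satisfy this bound.
\end{corollary}
\begin{proof}
Let $0\neq F\subsetneq E$, and put $D=P_F-(\rk F)p-s\delta$. For $\eta\succ0$, let $y$ be the filtration $F\subset E$ with weights $(1-\eta,1)$. Then $\mu(\varphi,y)\succeq s(1-\eta)$, so Lemma \ref{lem:compare} gives
\[
P+\Delta\succeq f(y)\succeq P+2\eta D-\eta^2P_F.
\]
If $D\succ0$, take $\eta=D/P_F$. We get $D^2\preceq\Delta P_F\preceq ct^{n-2}P$. In all cases, therefore, the coefficient of $t^{n-1}$ in $D$ is bounded above by a constant. This bounds $\slope(F)$ from above, and Theorem \ref{thm:standard}(3) applies. The last assertion follows from Theorem \ref{thm:stab}.
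\end{proof}

\section{Families of tensors}\label{sec:families}

All schemes in this section are of finite type over $\mathbb C$. A \emph{family of tensors} over $S$ consists of an $S$-flat coherent sheaf $E_S$ on $X\times S$, a locally free sheaf $M_S$, and a map $\varphi_S:E_S^{\otimes s}\to M_S$ whose restriction to each closed fibre is a tensor.

By Lemma \ref{lem:compare}, the weight $\kappa=\mu(\varphi,x)$ depends only on the type:
\[
\kappa_\tau=\delta^{-1}\sum_ix_i(x_iP^i-r^ip).
\]

\begin{definition}
A \emph{relative Harder--Narasimhan filtration of type $\tau$} is a filtration $E_\bullet$ of $E_S$ with $S$-flat successive quotients such that:
\begin{enumerate}
\item on each closed fibre it is the Harder--Narasimhan filtration, and has type $\tau$;
\item $\varphi_S$ vanishes on $E_I$ whenever $x_I\prec\kappa_\tau$.
\end{enumerate}
\end{definition}

The second condition follows from the first when $S$ is reduced.

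We need the stratification theorem of Hesselink, Kirwan and Ness; see \cite[\S\S12--13]{Kirwan}. For the smooth projective variety $Y$, it takes the following form.

\begin{theorem}\label{thm:HKN}
The maximum of $f_m$ is an upper semicontinuous function on $Y$. Fix a rational weighted flag $x$ in $V$ with stabiliser $H\subseteq\SL(V)$, and fix real numbers $q$ and $\kappa$. Let $\Lambda\subseteq Y$ be the product of linear subspaces defined by
\[
\mu(Q,x)\geq q,\qquad\mu(\Phi,x)\geq\kappa.
\]
Let $\Lambda^\circ$ be the subset where both are equalities and $x$ is the optimal flag. Then $\Lambda^\circ$ is open in $\Lambda$, and $\SL(V)\times^H\Lambda^\circ\to Y$ is a locally closed immersion.
\end{theorem}

In Kirwan's notation, $\Lambda^\circ$ is a union of connected components of $Y_\beta^{ss}$, where $\beta=x-1$.

\begin{theorem}\label{thm:families}
Only finitely many types occur in a family of tensors over $S$. For each of them there is a locally closed subscheme $S_\tau\subseteq S$ with the following properties.
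\begin{enumerate}
\item A morphism $T\to S$ factors through $S_\tau$ if and only if the family over $T$ has a relative Harder--Narasimhan filtration of type $\tau$. This filtration is then unique.
\item For every $c\in\KK$, the union of the $S_\tau$ with $\Delta_\tau\succeq c$ is closed.
\end{enumerate}
\end{theorem}
\begin{proof}
The fibres form a bounded family $\cE$, so finiteness follows from Theorem \ref{thm:stab}. Choose $m\geq m_0$ so that evaluation at $m$ is strictly order-preserving on all the $x_i$, all the $r$-fold and $s$-fold sums $x_I$, and all the $\Delta_\tau$ that occur. We also require the higher cohomology of $(\det E)(rm)$ and $M(sm)$ to vanish on every fibre.

Subschemes with the universal property (1) glue, so we may work locally on $S$. We may thus assume that the direct images of $E_S(m)$, $(\det E_S)(rm)$ and $M_S(sm)$ are free, with fibres $V$, $A$ and $B$. The natural map $\bigwedge^rE_S\to\det E_S$ on the locally free locus extends to $X\times S$, since the complement has codimension at least two in each smooth fibre. The Gieseker points therefore define a morphism $h:S\to Y$. At a point of type $\tau$, the maximum of $f_m$ is $P(m)+\Delta_\tau(m)$. So (2) follows from (1) and Theorem \ref{thm:HKN}.

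\emph{Construction of $S_\tau$.} Fix a flag $V_\bullet$ with quotients of dimensions $P^i(m)$ and weights $x_i(m)$. Apply Theorem \ref{thm:HKN} with $q=\sum r^ix_i(m)$ and $\kappa=\kappa_\tau(m)$. Let $S'\subseteq S$ be the preimage under $h$ of the resulting locally closed subscheme. The projection to $\SL(V)/H$ gives subbundles $\cV_i\subseteq V\otimes\cO_{S'}$, and $\Phi$ vanishes on $\cV_I$ when $x_I\prec\kappa_\tau$. Put
\[
C_i=\operatorname{coker}\bigl(\cV_i\otimes\cO_X(-m)\to E_{S'}\bigr).
\]
Let $S_\tau\subseteq S'$ be the flattening stratum on which each $C_i$ is flat with Hilbert polynomial $\sum_{j>i}P^j$.

Over $S_\tau$, the kernels $E_i$ of $E_{S_\tau}\to C_i$ form a filtration with flat successive quotients. They are generated by the $\cV_i$, so $\varphi$ vanishes on $E_I$ when $x_I\prec\kappa_\tau$. At a closed point, $\cV_\bullet$ is the optimal flag, so Theorem \ref{thm:stab} identifies $E_\bullet$ with the Harder--Narasimhan filtration. Its weights agree with those of $\tau$ at $t=m$, and hence in $\KK$. We have obtained a relative Harder--Narasimhan filtration of type $\tau$, and it pulls back along any $T\to S_\tau$.

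\emph{The universal property.} Suppose $E_\bullet$ is such a filtration over $T$. By cohomology and base change, the direct images $\cV_i'$ of the $E_i(m)$ are subbundles of $V\otimes\cO_T$, and they generate the $E_i(m)$. By hypothesis, $\Phi$ vanishes on $\cV_I'$ when $x_I\prec\kappa_\tau$.

Now let $I$ be a multi-index of length $r$ with $x_I\prec\sum r^ix_i$. For some $i$, more than $r_i$ of its entries are at most $i$. The sections in $Q(\cV'_I)$ therefore vanish on the open set where $E_i$ is locally free. This set is dense in every fibre of the smooth morphism $X\times T\to T$, and so it is schematically dense. Hence $Q$ vanishes on $\cV_I'$.

Locally on $T$, move $\cV'_\bullet$ to $V_\bullet$ by a $T$-point of $\SL(V)$. By what we have just shown, the Gieseker point then factors through $\Lambda$. Its closed points lie in the open subset $\Lambda^\circ$ by Theorem \ref{thm:stab}. Thus $T\to Y$ lifts to $\SL(V)\times^H\Lambda^\circ$, with flag $\cV'_\bullet$.

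It follows that $T\to S$ factors through $S'$. An immersion is a monomorphism, so $\cV_i'$ is the pullback of $\cV_i$. Hence $E_T/E_i$ is the pullback of $C_i$, which proves uniqueness. These quotients are flat with the prescribed Hilbert polynomials, so $T\to S$ factors through $S_\tau$.
\end{proof}

\section{Examples}\label{sec:examples}

By uniqueness, an automorphism of $E$ that rescales $\varphi$ preserves the Harder--Narasimhan filtration. Suppose $E=\bigoplus L_i$ is a sum of line bundles, and a torus of such automorphisms acts on the $L_i$ by distinct characters. Then every term of the filtration is a sum of some of the $L_i$. By Lemma \ref{lem:compare}, we can find the filtration by maximising $f$ over the assignments of a weight to each $L_i$. This problem is concave, so the KKT conditions are sufficient.

In both examples $X=\PP^1$, and we write $u=t+1$.

\begin{example}[A conic bundle]\label{ex:conic}
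Let $a\geq1$ and $E=\cO(a)\oplus\cO\oplus\cO(-a)$. Let $\varphi:E^{\otimes2}\to\cO$ be the symmetric form of the quadric $z_1z_3+z_2^2$. It is preserved by $\operatorname{diag}(\lambda,1,\lambda^{-1})$. Here $p=u-2\delta/3$, and
\[
\mu(\varphi,x)=\min\{x_1+x_3,\,2x_2\}.
\]
The KKT conditions hold with both terms active, and with
\[
(x_1,x_2,x_3)=\frac{3u}{3u^2-2a^2}\,(u-a,\;u,\;u+a),
\]
\[
(\epsilon^1,\epsilon^2,\epsilon^3)=(\theta,\,2-2\theta,\,\theta),\qquad
\theta=\frac23-\frac{a^2u}{\delta(3u^2-2a^2)}.
\]
So the tensor is unstable for every $\delta>0$, and its Harder--Narasimhan filtration is
\[
0\subset\cO(a)\subset\cO(a)\oplus\cO\subset E.
\]
Since $0\prec\theta\prec1$, neither active multi-index alone gives the optimal weights.

If $\delta>3a$, no single subsheaf destabilizes this tensor. It is enough to test saturated subsheaves $F$, and these have degree at most $a$. The form is nondegenerate, so $\varphi|_{F\otimes E}\neq0$ when $\rk F=1$, and $\varphi|_{F\otimes F}\neq0$ when $\rk F=2$. The expression following Definition \ref{def:ss}, with $n_1=1$, is then at most $3a-\delta$ in the first case and $3a-2\delta$ in the second.
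\end{example}

\begin{example}[A step that disappears in the limit]
Let $s=1$, $\delta=1$ and $E=\cO\oplus\cO(1)\oplus\cO(-3)$, and let $\varphi$ be the projection onto $\cO(1)$. Then $p=u-1$ and $(\epsilon^1,\epsilon^2,\epsilon^3)=(0,1,0)$, so
\[
x_1=\frac{u-1}{u},\qquad x_2=\frac{u}{u+1},\qquad x_3=\frac{u-1}{u-3}.
\]
The filtration is $0\subset\cO\subset\cO\oplus\cO(1)\subset E$. We have $x_2-x_1\sim u^{-2}$, whereas $x_3-x_2\sim3u^{-1}$. The limiting weights
\[
\lim_{m\to\infty}m\bigl(x_i(m)-1\bigr)
\]
are $(-1,-1,2)$, and they do not detect the first step. Even on a curve, therefore, the Kempf filtration cannot be recovered from the leading terms of its weights.
\end{example}

\section{Future work}

We have used the Gieseker embedding, which is the setting of \cite{GSZ, Zamora}. The construction in \cite{GS} uses Simpson's embedding, which involves a second large integer. We have not compared the two Kempf filtrations.

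By Corollary \ref{cor:bounded}, the sheaves underlying tensors of a fixed type are bounded, and Theorem \ref{thm:families} gives a natural notion of a family of such tensors. The next question is which of them have moduli spaces, as studied for sheaves in \cite{HK}.

\begin{thebibliography}{99}

\bibitem{BT} L.~Bruasse and A.~Teleman, \emph{Harder--Narasimhan filtrations and optimal destabilizing vectors in complex geometry}, Ann. Inst. Fourier \textbf{55} (2005).

\bibitem{GHZ} T.~L.~G\'omez, A.~Fernandez Herrero and A.~Zamora, \emph{The moduli stack of principal $\rho$-sheaves and Gieseker--Harder--Narasimhan filtrations}, arXiv preprint (2021).

\bibitem{GS} T.~L.~G\'omez and I.~Sols, \emph{Stable tensors and moduli space of orthogonal sheaves}, arXiv:math/0103150.

\bibitem{GSZ} T.~L.~G\'omez, I.~Sols and A.~Zamora, \emph{A GIT interpretation of the Harder--Narasimhan filtration}, Rev. Mat. Complut. \textbf{28} (2015); arXiv:1112.1886.

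\bibitem{HH} D.~Halpern-Leistner and A.~Fernandez Herrero, \emph{Harder--Narasimhan theory for gauged maps}, arXiv preprint (2023).

\bibitem{HHJ} D.~Halpern-Leistner, A.~Fernandez Herrero and T.~Jones, \emph{Moduli spaces of sheaves via affine Grassmannians}, arXiv preprint (2021).

\bibitem{HK} V.~Hoskins and F.~Kirwan, \emph{Quotients of unstable subvarieties and moduli spaces of sheaves of fixed Harder--Narasimhan type}, Proc. London Math. Soc. \textbf{105} (2012).

\bibitem{JS} J.~Jackson and D.~Swinarski, \emph{The worst destabilizing 1-parameter subgroup for toric rational curves with one unibranch singularity}, arXiv preprint (2025).

\bibitem{Kempf} G.~R.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem{Kirwan} F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes 31, Princeton University Press, 1984.

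\bibitem{Nitsure} N.~Nitsure, \emph{Schematic Harder--Narasimhan stratification}, Internat. J. Math. \textbf{22} (2011).

\bibitem{Pustetto} A.~Pustetto, \emph{Mehta--Ramanathan for $\varepsilon$ and $k$-semistable decorated sheaves}, arXiv preprint (2013).

\bibitem{RR} S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability flag}, Tohoku Math. J. \textbf{36} (1984).

\bibitem{Schmitt} A.~Schmitt, \emph{Geometric invariant theory and decorated principal bundles}, European Mathematical Society, 2008.

\bibitem{Shatz} S.~S.~Shatz, \emph{The decomposition and specialization of algebraic families of vector bundles}, Compositio Math. \textbf{35} (1977).

\bibitem{Zamora} A.~Zamora, \emph{Harder--Narasimhan filtration for rank $2$ tensors and stable coverings}, arXiv:1306.5651.

\bibitem{Thesis} A.~Zamora, \emph{GIT characterizations of Harder--Narasimhan filtrations}, Ph.D. thesis, arXiv:1407.4223.

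\end{thebibliography}

\end{document}
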